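\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title[Coherent EPPA for antipodal spaces and multipartite tournaments]
{Coherent EPPA for Antipodal Metric Spaces and Multipartite Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that all antipodal classes in Cherlin's catalogue of metrically
homogeneous graphs have coherent EPPA. This settles the two cases left open by
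Aranda et al., and shows that an infinite graph in the catalogue has a dense
locally finite group of automorphisms if and only if it is not tree-like. We
also decide coherent EPPA for the directed graphs studied by Hubi\v{c}ka,
Jahel, Kone\v{c}n\'y and Sabok: $n$-partite tournaments have it for every $n$,
while semigeneric tournaments do not.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a substructure of a finite structure $B$. Isomorphisms between
substructures of $A$ are called its \emph{partial automorphisms}, and $B$ is an
\emph{EPPA-witness} for $A$ if each partial automorphism $p$ of $A$ has an
extension $\Phi(p)\in\Aut(B)$. The witness is \emph{coherent} if one can
arrange that
\[
 \Phi(q\circ p)=\Phi(q)\Phi(p)
\]
whenever the range of $p$ equals the domain of $q$. A class has \emph{EPPA}
(the extension property for partial automorphisms) if it contains a witness for
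each of its members, and \emph{coherent EPPA} if it contains a coherent one.

EPPA was first proved for graphs by Hrushovski~\cite{Hrushovski}. Bhattacharjee
and Macpherson~\cite{BM} later found a dense locally finite subgroup of the
automorphism group of the random graph, and coherence is the general tool for
producing such subgroups. If the age of a countable homogeneous relational
structure $M$ has coherent EPPA, then $\Aut(M)$ has a dense locally finite
subgroup, by Siniora and Solecki~\cite[Proposition~5.1]{SS}. The existence of
such a subgroup in turn implies EPPA. We study these properties for structures
from two lists of Cherlin, the catalogue of metrically homogeneous
graphs~\cite{Cherlin2022} and the classification of homogeneous directed
graphs~\cite{Cherlin1998}.

A connected graph is \emph{metrically homogeneous} if it is homogeneous as a
metric space with the path metric. Such a graph of finite diameter
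$\delta\ge3$ is \emph{antipodal} if each vertex is at distance $\delta$ from
exactly one vertex. A \emph{multipartite tournament} is an orientation of a
complete multipartite graph. The classes we consider are:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt,topsep=3pt,leftmargin=2.2em]
\item the classes $\cA^\delta_{K,r}$ of finite metric subspaces of the
      antipodal graphs of generic type in Cherlin's catalogue (the parameters
      are explained in Section~\ref{sec:antipodal});
\item for $2\le n\le\omega$, the class $\cP_n$ of finite multipartite
      tournaments with at most $n$ parts;
\item the class $\cS$ of finite \emph{semigeneric tournaments}, the
      multipartite tournaments in which an even number of arcs lead from any
      two vertices of one part to any two vertices of another.
\end{enumerate}

Aranda, Bradley-Williams, Hubi\v{c}ka, Karamanlis, Kompatscher, Kone\v{c}n\'y
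and Pawliuk~\cite{Aranda} showed that the tree-like graphs in the catalogue
fail EPPA. They proved coherent EPPA for all the other graphs except two
families: the non-bipartite antipodal graphs of odd diameter and the bipartite
antipodal graphs of even diameter. For these, EPPA was obtained by Evans,
Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{EHKN} in diameter~$3$ and
by Kone\v{c}n\'y~\cite{Konecny} in general, but coherence remained open.
Brenner, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK} recently proved coherent EPPA
for two-graphs, which is essentially the case of diameter~$3$. For $\cP_n$ and
$\cS$, Hubi\v{c}ka, Jahel, Kone\v{c}n\'y and Sabok~\cite{HJKS} proved EPPA and
likewise left coherence open.

We decide all these cases. In the following table the column for EPPA records
the results just cited, and the last column refers to the automorphism group of
the Fra\"{\i}ss\'e limit.

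\begin{theorem}\label{thm:main}
The classes above have the following properties.
\begin{center}
\upshape
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
class & EPPA & coherent EPPA & dense locally finite subgroup\\
\midrule
$\cA^\delta_{K,r}$ & yes & yes & yes\\
$\cP_n$ & yes & yes & yes\\
$\cS$ & yes & no & no\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

This finishes the classification begun in~\cite{Aranda}.

\begin{corollary}\label{cor:catalogue}
For a countably infinite graph $\Gamma$ in Cherlin's catalogue of metrically
homogeneous graphs, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=3pt]
\item the class of finite metric subspaces of $\Gamma$ has coherent EPPA;
\item $\Aut(\Gamma)$ has a dense locally finite subgroup;
\item $\Gamma$ is not tree-like.
\end{enumerate}
\end{corollary}

The last row of the table gives negative answers to the questions of
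Evans~\cite[Question~3.1]{BM} and Siniora~\cite[Question~3]{Siniora}, who asked
whether EPPA implies the existence of a dense locally finite subgroup and
coherent EPPA, respectively. Negative answers using generalised semigeneric
structures are announced without proof in~\cite{BHK}. That work may overlap
with Section~\ref{sec:semigeneric}, and we claim no priority for the separation
of these properties.

Section~\ref{sec:semigeneric} contains a four-vertex obstruction to coherent
EPPA for $\cS$. In Section~\ref{sec:signed} we construct coherent witnesses for
auxiliary signed structures and deduce the result for $\cP_n$. In
Section~\ref{sec:antipodal} we use these witnesses to choose the missing
distances in antipodal metric spaces. Section~\ref{sec:conclusion} contains two
remarks.

\section{Semigeneric tournaments}\label{sec:semigeneric}

For vertices $x,y$ in different parts of a multipartite tournament, define
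$s(x,y)\in\Z_2$ to be $0$ if $x\to y$ and $1$ if $y\to x$. The tournament is
semigeneric precisely when
\begin{equation}\label{eq:parity}
 s(x,y)+s(x',y)=s(x,y')+s(x',y')
\end{equation}
for all $x,x'$ in one part and all $y,y'$ in another. We will prove the
following.

\begin{proposition}\label{prop:a4}
Let $A_4\in\cS$ have parts $\{1,2,3\}$ and $\{4\}$ and arcs $1\to4$, $4\to2$
and $4\to3$. Let $p=(1\,2)(3)$, a partial automorphism with domain $\{1,2,3\}$.
No semigeneric tournament containing $A_4$ has an automorphism of order two
extending $p$.
\end{proposition}

The reason is that involutions are very restricted.

\begin{lemma}\label{lem:involution}
Let $t$ be an automorphism of a finite or infinite multipartite tournament,
with $t^2=1$. Then $t$ maps each part to itself. If the tournament is
semigeneric, then moreover
\begin{equation}\label{eq:involution}
 s(x,y)+s(x',y)=s(tx,y)+s(tx',y)
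\end{equation}
whenever $x,x'$ lie in a common part which does not contain $y$.
\end{lemma}

\begin{proof}
If $x$ and $tx$ were in different parts, then $t$ would reverse the arc between
them. For the second statement, the left side of \eqref{eq:involution} equals
$s(tx,ty)+s(tx',ty)$. Since $ty$ is in the part of $y$, we may replace it by
$y$ using \eqref{eq:parity}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:a4}]
Given such an automorphism, apply \eqref{eq:involution} with $x=1$, $x'=3$ and
$y=4$. We get $s(1,4)=s(2,4)$, which is false.
\end{proof}

\begin{theorem}\label{thm:semigeneric}
The class $\cS$ does not have coherent EPPA. The automorphism group of its
Fra\"{\i}ss\'e limit has no element of order two and no dense locally finite
subgroup.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ is a coherent choice of extensions for $A_4$, and let $e$
be the identity on $\{1,2,3\}$. From $e\circ e=e$ we get $\Phi(e)=1$. Hence
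$\Phi(p)^2=1$, contrary to Proposition~\ref{prop:a4}.

Let $M$ be the Fra\"{\i}ss\'e limit and suppose that $t\in\Aut(M)$ has order
two. Choose $x$ with $tx\ne x$, and choose $x'\notin\{x,tx\}$ in the part of
$x$. The vertices $x',tx,tx'$ lie in this part and all differ from $x$. By the
extension property of $M$, some vertex $y$ receives an arc from $x$ and sends
arcs to $x',tx,tx'$. This contradicts \eqref{eq:involution}.

Thus every element of finite order in $\Aut(M)$ has odd order. A locally finite
subgroup therefore misses the nonempty open set of automorphisms which exchange
two given vertices of a part.
\end{proof}

\section{Coherent EPPA for multipartite tournaments}\label{sec:signed}

Both positive results rest on the following notion. A \emph{signed structure}
is a finite set equipped with a fixed-point-free involution $u\mapsto u^*$, an
equivalence relation $\sim$ such that $u\sim u^*$ for all $u$, and a
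$\Z_2$-valued \emph{sign} $s$. The classes of $\sim$ are the \emph{parts}. The
sign is defined on certain ordered pairs, called \emph{signed pairs}, and
satisfies
\begin{equation}\label{eq:sign}
 s(u^*,v)=s(u,v^*)=s(u,v)+1.
\end{equation}
We allow three kinds of signed structures:
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item \emph{inner}: the signed pairs are those with $u\sim v$, and
      $s(v,u)=s(u,v)$, $s(u,u)=0$;
\item \emph{outer}: the signed pairs are those with $u\not\sim v$, and
      $s(v,u)=s(u,v)$;
\item \emph{skew}: the signed pairs are those with $u\not\sim v$, and
      $s(v,u)=s(u,v)+1$.
\end{itemize}
Substructures are closed under $*$. Isomorphisms preserve $*$, $\sim$ and $s$,
and they may permute the parts.

\begin{theorem}\label{thm:signed}
Every signed structure has a coherent EPPA-witness which is a signed structure
of the same kind and with the same number of parts.
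\end{theorem}

Inner structures with one part are the double covers of two-graphs, so that
case is essentially the theorem of~\cite{BHK}. As in~\cite{EHKN,HJKS,BHK}, the
witness is built from the valuation functions of Hodkinson and Otto~\cite{HO}.
From~\cite{BHK} we take the idea of choosing an index set of highly divisible
size and repeating on it the action of the automorphism group of a
substructure. We arrange the construction so that it is functorial, while its
isomorphism type does not depend on the sign. A group which preserves
\emph{some} sign on the index set then acts on the witness.

We use the criterion of~\cite[Lemma~4.17]{BCHK}, in the form given
in~\cite[Lemma~3.1]{BHK}.

\begin{lemma}\label{lem:criterion}
Let $B$ be an EPPA-witness for $A$. Suppose that each substructure
$D\subseteq A$ admits a homomorphism $\rho_D\colon\Aut(D)\to\Aut(B)$ such that
$\rho_D(g)$ extends $g$ for all $g$. Then $B$ is coherent.
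\end{lemma}

\begin{proof}
Fix one substructure of $A$ of each isomorphism type. If $E\subseteq A$ has the
type of the fixed substructure $D$, pick $\gamma_E\in\Aut(B)$ mapping $D$ onto
$E$. A partial automorphism $p\colon E\to F$ gives
$p_0=\gamma_F^{-1}p\gamma_E|_D\in\Aut(D)$, and $(q\circ p)_0=q_0p_0$. So
$\Phi(p)=\gamma_F\rho_D(p_0)\gamma_E^{-1}$ is a coherent choice of extensions.
\end{proof}

\subsection*{Witness construction}
Let $X$ be a signed structure. Write $\bar u=\{u,u^*\}$ and
$\bar X=\{\bar u:u\in X\}$. We define a structure $W(X)$ on the set
$X\times\Z_2^{\bar X}$. Put $(u,\chi)^*=(u^*,\chi)$, let
$(u,\chi)\sim(v,\xi)$ if $u\sim v$, and for a signed pair $(u,v)$ put
\begin{equation}\label{eq:witness}
 s\bigl((u,\chi),(v,\xi)\bigr)=s(u,v)+\chi(\bar v)+\xi(\bar u).
\end{equation}
The term $\chi(\bar v)+\xi(\bar u)$ is symmetric in the two vertices, is
unchanged when $*$ is applied to either of them, and vanishes when they are
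equal. Hence $W(X)$ is a signed structure of the same kind as $X$, with the
same number of parts. We regard $X$ as a substructure of $W(X)$ by identifying
$u$ with $(u,0)$.

An isomorphism $\sigma\colon X\to Y$ extends to the isomorphism
\[
 W(\sigma)\colon W(X)\to W(Y),\qquad
 (u,\chi)\mapsto(\sigma u,\chi\circ\sigma^{-1}),
\]
and $W(\tau\sigma)=W(\tau)W(\sigma)$.

\subsection*{Extending partial isomorphisms}
Call a signed structure \emph{$(k,m)$-balanced} if it has $k$ parts, each with
$2m$ vertices.

\begin{lemma}\label{lem:extension}
Let $X$ and $Y$ be $(k,m)$-balanced signed structures of the same kind. Every
isomorphism $\varphi$ from a substructure $D\subseteq X$ to a substructure of
$Y$ extends to an isomorphism $W(X)\to W(Y)$.
\end{lemma}

\begin{proof}
Extend the partial bijection which $\varphi$ induces on the parts to a
bijection. Corresponding parts contain equally many pairs $\bar u$ not used by
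$\varphi$, so $\varphi$ extends to a bijection $\sigma\colon X\to Y$ preserving
$*$ and $\sim$. Let $X'$ be obtained from $X$ by replacing its sign with
$s'(u,v)=s_Y(\sigma u,\sigma v)$. Then $W(\sigma)\colon W(X')\to W(Y)$ extends
$\varphi$. It remains to find an isomorphism $W(X)\to W(X')$ which fixes $D$
pointwise.

Put $\Delta(\bar u,\bar v)=s(u,v)+s'(u,v)$ if $(u,v)$ is signed, and
$\Delta(\bar u,\bar v)=0$ otherwise. This is well-defined by \eqref{eq:sign}.
For each of the three kinds, $\Delta$ is symmetric and vanishes on the
diagonal. It also vanishes on $\bar D\times\bar D$. Order $\bar X$ linearly
with $\bar D$ as an initial segment, and for $x,y\in\bar X$ set
\[
 F_x(y)=\begin{cases}\Delta(x,y)&\text{if }y<x,\\0&\text{otherwise.}\end{cases}
\]
Then $F_x(y)+F_y(x)=\Delta(x,y)$ for all $x,y$. By \eqref{eq:witness}, the
bijection $(u,\chi)\mapsto(u,\chi+F_{\bar u})$ is an isomorphism
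$W(X)\to W(X')$. It fixes $D$ because $F_x=0$ for $x\in\bar D$.
\end{proof}

The next lemma supplies the group actions. On the parts meeting $D$ we repeat
$D$, and on the other parts we let the group act freely.

\begin{lemma}\label{lem:action}
Let $D$ be a signed structure with at most $k$ parts, and let $m$ be a positive
multiple of $|D|!$. Then $D$ is a substructure of a $(k,m)$-balanced structure
$Y$ of the same kind on which $\Aut(D)$ acts by automorphisms, extending its
action on $D$.
\end{lemma}

\begin{proof}
Put $G=\Aut(D)$. If the part of $u\in D$ has $2a$ vertices, let $m_u=m/a$. This
is an integer, and $m_{gu}=m_u$ for $g\in G$. Define
\[
 Y_0=\{(u,t):u\in D,\ 1\le t\le m_u\},\qquad (u,t)^*=(u^*,t),
\]
with $\sim$ and $s$ read off from the first coordinates. This is a signed
structure whose parts have $2m$ vertices, and $G$ acts on it through the first
coordinate. We identify $u\in D$ with $(u,1)$.

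Suppose that $D$ has $k-l$ parts. Since $|G|$ divides $m$, we can add the
vertices
\[
 (j,g,t,i),\qquad 1\le j\le l,\quad g\in G,\quad 1\le t\le m/|G|,\quad i\in\Z_2.
\]
They form $l$ new parts of size $2m$, indexed by $j$. The involution changes
$i$, and $h\in G$ acts by replacing $g$ with $hg$.

In the inner case, two vertices of a new part with last coordinates $i,i'$
receive the sign $i+i'$. In the outer and skew cases, choose
$f\colon Y_0\to\Z_2$ with $f(y^*)=f(y)+1$ for all $y$, and put
\begin{align*}
 s\bigl((j,g,t,i),(j',g',t',i')\bigr)&=i+i'&&\text{for }j<j',\\
 s\bigl(y,(j,g,t,i)\bigr)&=f(g^{-1}y)+i&&\text{for }y\in Y_0.
\end{align*}
The signs of the reversed pairs are determined by the kind. These signs satisfy
\eqref{eq:sign}, and they are $G$-invariant since $(hg)^{-1}hy=g^{-1}y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $A$ have $k$ parts and put $m=|A|!$. Extend $A$ to a $(k,m)$-balanced
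structure $X$ of the same kind. To do this, add new pairs $\bar u$ to the parts
and select one vertex from every pair. The missing signs between distinct
selected vertices can be chosen freely, subject only to the rule for reversing
a pair, and they determine the rest.

By Lemma~\ref{lem:extension} with $Y=X$, the structure $W(X)$ is an
EPPA-witness for $A$. Given a substructure $D\subseteq A$, take $Y$ from
Lemma~\ref{lem:action} and write $g_Y$ for the automorphism by which
$g\in\Aut(D)$ acts on $Y$. Lemma~\ref{lem:extension} extends the identity of
$D$ to an isomorphism $\gamma\colon W(Y)\to W(X)$. Then
\[
 \rho_D(g)=\gamma\,W(g_Y)\,\gamma^{-1}
\]
extends $g$, and $\rho_D$ is a homomorphism. So $W(X)$ is coherent by
Lemma~\ref{lem:criterion}.
\end{proof}

\begin{corollary}\label{cor:partite}
For $2\le n\le\omega$, the class $\cP_n$ has coherent EPPA.
\end{corollary}

\begin{proof}
Let $T\in\cP_n$, with $s$ as in Section~\ref{sec:semigeneric}. Make
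$A=T\times\Z_2$ a skew signed structure whose parts come from those of $T$,
with
\[
 (x,i)^*=(x,i+1),\qquad s\bigl((x,i),(y,j)\bigr)=s(x,y)+i+j.
\]
Let $B$ be the witness from Theorem~\ref{thm:signed}. Drawing an arc $u\to v$
whenever $s(u,v)=0$ turns $B$ into a member of $\cP_n$ in which $T\times\{0\}$
is a copy of $T$. The map $p\mapsto p\times\mathrm{id}$ sends partial
automorphisms of $T$ to partial automorphisms of $A$ and respects composition.
Hence $B$ is a coherent witness for $T$.
\end{proof}

\section{Coherent EPPA for antipodal metric spaces}\label{sec:antipodal}

We first recall the antipodal graphs of generic type
from~\cite{Cherlin2022}; see also~\cite{Aranda,Konecny}. They have parameters
\[
 3\le\delta<\infty,\qquad K\in\{1,\dots,\lfloor\delta/2\rfloor\}\cup\{\infty\},
 \qquad 4\le r\le\infty,
\]
where $r$ may be finite only if $\delta\ge4$ and $K=1$. Let $M$ be the
corresponding homogeneous metric space, $\cA^\delta_{K,r}$ its age, and $x^*$
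the point at distance $\delta$ from $x$. Up to isometry, the finite subspaces
of $M$ closed under $*$ are exactly the finite integer-valued metric spaces
with an involution $*$ such that
\begin{enumerate}[label=\textup{(A\arabic*)},itemsep=1pt,topsep=3pt]
\item\label{A1} $d(x,y)+d(x^*,y)=\delta$ for all $x,y$;
\item\label{A2} no triangle has odd perimeter less than $2K+1$;
\item\label{A3} there are no $r$ points at mutual distance $1$.
\end{enumerate}
The graph is bipartite when $K=\infty$. We treat the two cases not covered
by~\cite{Aranda}: the \emph{odd case}, where $\delta$ is odd and $K<\infty$,
and the \emph{bipartite case}, where $\delta$ is even and $K=\infty$.

\begin{theorem}\label{thm:antipodal}
In both the odd and the bipartite case, $\cA^\delta_{K,r}$ has coherent EPPA.
\end{theorem}

One would like to place unrelated points at distance $\delta/2$. In our two
cases this is not always allowed, and the choice between a slightly smaller and
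a slightly larger distance has to be invariant under the automorphisms.
Following Kone\v{c}n\'y~\cite{Konecny}, we let a valuation construction make
this choice and combine it with a locally tree-like witness. The completion we
use is a variant of those in~\cite{Aranda,Konecny}, and we verify it directly.

\subsection*{Two auxiliary witnesses}
Isometries of $M$ commute with $*$. Hence a partial isometry $p\colon D\to E$
of $M$ with finite domain extends uniquely to an isometry
$D\cup D^*\to E\cup E^*$, and these extensions respect composition. It
therefore suffices to consider a nonempty finite $A\subseteq M$ closed under
$*$, and partial isometries with domains closed under $*$. We view $A$ and $M$
as structures with the function $*$ and relations $R_1,\dots,R_\delta$, where
$R_i$ means distance $i$.

A \emph{tree amalgamation} of copies of $A$ is a structure built from copies of
$A$ by repeated free amalgamation, each time over a substructure which lies
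within a copy of $A$ on both sides. We need the following special case of the
results of Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{HKN}}]\label{thm:HKN}
Let $A$ be a finite structure in a finite language of relations and unary
functions, in which every two distinct vertices are related. For every $N$
there is a coherent EPPA-witness $C$ for $A$ such that each substructure of $C$
with at most $N$ vertices has a homomorphism to a tree amalgamation of copies
of $A$.
\end{theorem}

Apply this with $N=2\delta$ if $r=\infty$, and with $N=2\max(\delta,r)$
otherwise. Keep only those vertices and related pairs of $C$ which lie in the
image of $A$ under some automorphism. The resulting structure, again called
$C$, is still a coherent witness for $A$. On it $*$ is an involution, and each
$R_i$ is symmetric and preserved by $*$. By induction and homogeneity, every
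tree amalgamation of copies of $A$ has a homomorphism to $M$. Consequently,
\begin{equation}\label{eq:local}
 \text{every substructure of $C$ with at most $N$ vertices has a homomorphism to $M$.}
\end{equation}

Next we make $A$ a signed structure. In the odd case it is inner and has one
part. In the bipartite case put $a\sim b$ if $d_A(a,b)$ is even. This gives at
most two parts, and we use the inner kind if $\delta/2$ is odd and the outer
kind if $\delta/2$ is even. In all cases no signed pair is at distance
$\delta/2$. For a signed pair put
\[
 s(a,b)=\begin{cases}0&\text{if }d_A(a,b)<\delta/2,\\
                     1&\text{if }d_A(a,b)>\delta/2.\end{cases}
\]
Condition \ref{A1} gives \eqref{eq:sign}, and our partial isometries are
partial automorphisms of this signed structure. Let $W$ be its witness from
Theorem~\ref{thm:signed}.

\subsection*{Witness construction}
Put $B=C\times W$, with $(c,w)^*=(c^*,w^*)$, and identify $a\in A$ with
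$(a,a)$. Let $x=(c,w)$ and $y=(c',w')$ be points of $B$. In the bipartite case
define $\kappa(x,y)\in\Z_2$ to be $0$ if $w\sim w'$ and $1$ otherwise. As $W$
has at most two parts,
\begin{equation}\label{eq:kappa}
 \kappa(x,y)+\kappa(y,z)=\kappa(x,z),\qquad \kappa(x,x^*)=0.
\end{equation}

Let $\eta=1/2$ in the odd case and $\eta=1$ in the bipartite case, and define
the \emph{default distance}
\[
 \mu(x,y)=\begin{cases}
  \delta/2&\text{if $(w,w')$ is not signed},\\
  \delta/2-\eta&\text{if }s(w,w')=0,\\
  \delta/2+\eta&\text{if }s(w,w')=1.
 \end{cases}
\]
The function $\mu$ is symmetric, takes positive integer values and satisfies
$\mu(x,y)+\mu(x^*,y)=\delta$. In the bipartite case, our choice of the kind
ensures that $\mu(x,y)\equiv\kappa(x,y)\pmod2$.

Now define a graph $H$ on $B$ with edge lengths. For $1\le i<\delta/2$, join
$x$ and $y$ by an edge of length $i$ if $R_i(c,c')$ holds and, in the bipartite
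case, $i\equiv\kappa(x,y)\pmod 2$. Let $\ell(x,y)$ be the least total length of
a walk from $x$ to $y$ in $H$, or $\infty$ if there is no such walk. Then
$\ell(x^*,y^*)=\ell(x,y)$. In the bipartite case,
$\ell(x,y)\equiv\kappa(x,y)\pmod2$ whenever $\ell(x,y)$ is finite.

\begin{lemma}\label{lem:walks}
The graph $H$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt,topsep=3pt]
\item\label{Ha} $\ell(x,x^*)\ge\delta$ for all $x\in B$.
\item\label{Hb} $\ell(a,b)\ge d_A(a,b)$ for all $a,b\in A$, with equality if
      $d_A(a,b)<\delta/2$.
\item\label{Hc} In the odd case, no closed walk has odd length less than
      $2K+1$.
\item\label{Hd} No $r$ vertices are pairwise joined by edges of length $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk of length less than $\delta$ has at most $\delta$ vertices. Their first
coordinates generate a substructure of $C$ with at most $2\delta$ vertices,
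which has a homomorphism $h$ to $M$ by \eqref{eq:local}. The walk thus gives a
sequence in $M$ whose consecutive distances are the lengths of its edges. Since
$h$ commutes with $*$ and preserves distances between points of $A$, the
triangle inequality in $M$ yields \ref{Ha} and the inequality in \ref{Hb}. If
$0<d_A(a,b)<\delta/2$, then $a$ and $b$ are joined by an edge of that length,
which gives the equality.

In the odd case $2K+1\le\delta$. So a counterexample to \ref{Hc} gives a closed
sequence $z_0,z_1,\dots,z_t=z_0$ in $M$ of odd total length less than $2K+1$.
Take such a sequence with $t$ minimal. Then $t\ge3$. The perimeter of
$z_0z_1z_2$ is at most the total length, so it is even by \ref{A2}. Deleting
$z_1$ therefore preserves the parity of the total length and does not increase
it, contrary to minimality.

Finally, \ref{Hd} follows from \eqref{eq:local} and \ref{A3}, because $N\ge2r$
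when $r$ is finite.
\end{proof}

\subsection*{Completing the metric}
Call a pair $(x,y)$ \emph{short} if $\ell(x,y)<\delta/2$. By
Lemma~\ref{lem:walks}\ref{Ha}, the pairs $(x,y)$ and $(x^*,y)$ are never both
short. We may thus define
\begin{equation}\label{eq:metric}
 d(x,y)=\begin{cases}
  \ell(x,y)&\text{if $(x,y)$ is short},\\
  \delta-\ell(x^*,y)&\text{if $(x^*,y)$ is short},\\
  \mu(x,y)&\text{otherwise}.
 \end{cases}
\end{equation}
This function is symmetric, since $\ell(x^*,y)=\ell(y^*,x)$. It takes
nonnegative integer values, vanishes exactly on the diagonal and satisfies
\ref{A1}. In the bipartite case $d(x,y)\equiv\kappa(x,y)\pmod2$. Moreover,
\begin{equation}\label{eq:long}
 d(x,y)\ge\delta/2-\eta\qquad\text{whenever $(x,y)$ is not short.}
\end{equation}

\begin{lemma}\label{lem:metric}
The function $d$ is a metric satisfying \ref{A1}--\ref{A3}.
\end{lemma}

\begin{proof}
We first show that
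\begin{equation}\label{eq:upper}
 d(x,y)\le\ell(x,y)\qquad\text{for all }x,y\in B.
\end{equation}
We may assume that $\ell(x,y)$ is finite. The first case of \eqref{eq:metric}
is trivial, and in the second we use
$\delta\le\ell(x,x^*)\le\ell(x,y)+\ell(x^*,y)$. In the third,
$\ell(x,y)\ge\delta/2$, so $\mu(x,y)-\ell(x,y)\le\eta$. This difference is an
integer, and it is even in the bipartite case. Hence it is at most $0$.

By \ref{A1}, the inequality $d(x,z)\le d(x,y)+d(y,z)$ is equivalent to
\[
 P:=d(x,y)+d(y,z)+d(z,x^*)\ge\delta.
\]
Replacing $(x,y,z)$ by $(y,z,x^*)$ permutes the three pairs in this sum
cyclically, up to applying $*$ to both points of a pair. The latter operation
preserves $d$ and shortness.

Suppose that $P<\delta$. Since $P$ is an integer, and is even in the bipartite
case by \eqref{eq:kappa}, we have $P\le\delta-2\eta$. If $x=y$ then $P=\delta$,
so by the cyclic symmetry all three terms are positive. If two of the pairs
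were not short, then \eqref{eq:long} would give $P\ge\delta-2\eta+1$. So at
least two are short, and we may assume that these are $(x,y)$ and $(y,z)$. Now
\eqref{eq:upper} gives
\[
 d(x,z)\le\ell(x,z)\le\ell(x,y)+\ell(y,z)=d(x,y)+d(y,z),
\]
that is, $P\ge\delta$. This contradiction shows that $d$ is a metric.

In the bipartite case all perimeters are even by \eqref{eq:kappa}, and
$r=\infty$, so we are done. Consider the odd case. A triangle violating
\ref{A2} has perimeter at most $2K-1\le\delta-2$. Each of its sides is then at
most $\delta/2-1$, and hence is short by \eqref{eq:long}. Joining three
shortest walks contradicts Lemma~\ref{lem:walks}\ref{Hc}. If $r$ is finite,
then $\delta\ge5$. By \eqref{eq:long}, every pair at distance $1$ is then
short, and so it is an edge of $H$ of length $1$. Thus \ref{A3} follows from
Lemma~\ref{lem:walks}\ref{Hd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antipodal}]
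By Lemma~\ref{lem:metric}, $(B,d)\in\cA^\delta_{K,r}$. We check that $d$
extends $d_A$. Let $a,b\in A$. If $d_A(a,b)<\delta/2$, then $d(a,b)=d_A(a,b)$
by Lemma~\ref{lem:walks}\ref{Hb}. If $d_A(a,b)>\delta/2$, apply this to
$(a^*,b)$ and use \ref{A1}. If $d_A(a,b)=\delta/2$, then neither $(a,b)$ nor
$(a^*,b)$ is short, again by Lemma~\ref{lem:walks}\ref{Hb}. The pair $(a,b)$ is
not signed, so $d(a,b)=\mu(a,b)=\delta/2$.

The group $\Aut(C)\times\Aut(W)$ acts on $B$ and preserves $*$, $\mu$ and $H$.
It therefore acts by isometries. If $\Phi_C$ and $\Phi_W$ are coherent choices
of extensions for $C$ and $W$, then $p\mapsto(\Phi_C(p),\Phi_W(p))$ is a
coherent choice for $B$.
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:catalogue}]
The class $\cA^\delta_{K,r}$ has coherent EPPA by Theorem~\ref{thm:antipodal}
in the odd and bipartite cases, and by~\cite{Aranda} for the other parameters.
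For $\cP_n$ we have Corollary~\ref{cor:partite}. The dense locally finite
subgroups come from~\cite[Proposition~5.1]{SS}. The class $\cS$ has EPPA
by~\cite{HJKS}, and the rest of its row is Theorem~\ref{thm:semigeneric}.

In the corollary, (iii) implies (i) by~\cite[Theorem~1.2]{Aranda} together with
Theorem~\ref{thm:antipodal}, and (i) implies (ii) by~\cite{SS}. Assume (ii),
and let $A$ be a finite subspace of $\Gamma$. Extend its partial isometries to
elements of the dense locally finite subgroup. These generate a finite group,
and the union of the images of $A$ under this group is an EPPA-witness. As
tree-like graphs fail EPPA~\cite[Theorem~1.2]{Aranda}, we obtain (iii).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Simple dense subgroups}
Etedadialiabadi, Gao, Le Ma\^{\i}tre and Melleray~\cite{EGLM} showed that
Hall's universal locally finite group, which is simple, embeds densely in the
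automorphism group of the random graph. The groups obtained from
Corollary~\ref{cor:partite} cannot be chosen in this way.

\begin{proposition}
Let $M$ be the Fra\"{\i}ss\'e limit of $\cP_n$, where $2\le n\le\omega$. No
dense locally finite subgroup of $\Aut(M)$ is simple.
\end{proposition}

\begin{proof}
Such a subgroup contains an element exchanging two vertices of a part, and
hence it contains an involution. By Lemma~\ref{lem:involution}, this involution
lies in the kernel of the action on the parts. By density, that kernel is a
proper subgroup.
\end{proof}

\subsection{The size of the witnesses}
For a multipartite tournament with $v$ vertices and $k$ parts, the proof of
Corollary~\ref{cor:partite} gives a witness with $2km\cdot2^{km}$ vertices,
where $m=(2v)!$. If coherence is not required, Lemma~\ref{lem:extension} allows
$m=v$. We do not know whether coherent witnesses must be substantially larger
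than ordinary ones.

\end{document}
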